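\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf proof:}\ }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\hat{\mathcal A}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Topological expansion of the real $\beta$-ensemble at fixed $\hbar$:\\
exponential accuracy, the free energy $F_1$, and the limits of resummation}
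\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
The loop equations of the $\beta$ matrix model at fixed $\hbar$ have a formal solution, due to Chekhov, Eynard and Marchal, given by a topological recursion on a Schr\"odinger equation. We prove that for real eigenvalues and every confining polynomial potential, the recursion is well defined and gives the true asymptotic expansion of the integral. The remainder grows only factorially with the order, so that a suitable truncation is exact up to $O(e^{-cN})$. We compute the free energy $F_1$ in closed form, from a determinant of periods of the quantum curve. Finally, we show that the factorial bound is attained, and that for some polynomial potentials no Borel resummation of the expansion equals the integral.

\tableofcontents

\section{Introduction}

\subsubsection*{Quantum curves and $\beta$ matrix models}

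Chekhov, Eynard and Marchal \cite{CEM1,CEM2} solved the loop equations of the $\beta$ matrix model at a fixed value of $\hbar\propto\sqrt\beta-1/\sqrt\beta$. Their spectral curve is an equation $\hbar^2\psi''=U\psi$, and their correlators $W_n^{(g)}$ come from a topological recursion.

That solution is formal. To define the recursion kernel, one has to assume that a matrix of periods is invertible. To relate the result to the eigenvalue integral, one has to assume that the integral has a topological expansion. Moreover, $F_0$ and $F_1$ are left open in \cite{CEM1}. The sequel \cite{CEM2} treats $F_0$. We know of no expression for $F_1$ in terms of the quantum curve, except when $\psi$ has finitely many zeroes. In that case Eynard and Marchal \cite{EM} obtained it from a Hessian determinant.

\subsubsection*{Link with log-gases at high temperature}

For real eigenvalues, the large $N$ limit at fixed $\hbar$ is the regime where $N\beta$ tends to a constant. In this regime Dworaczek Guera \cite{DG} proved that smooth linear statistics can be expanded to any fixed order in $1/N$. The same paper expands $\log Z_N$ for bounded smooth perturbations of the Gaussian potential. These theorems do not control how the remainder depends on the order. For general potentials, Delgadino, Gvalani and Rosenzweig \cite{DGR} obtained $\log Z_N$ up to $O(N^{-c})$, with a constant term given by a regularized Fredholm determinant. Intermediate temperatures are studied in \cite{DLP}.

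\subsubsection*{Results}

Let $V$ be any real polynomial of even degree with positive leading coefficient. We make no assumption on its wells or on the temperature. The expansion parameter is $\nu$, which is of order $1/N$.
\begin{itemize}
\item The matrix of periods is invertible, and the recursion computes the asymptotic expansion of all correlators (theorem \ref{threc}).
\item For the correlators and the free energy, the remainder at order $K$ is bounded by a multiple of $C^KK!\,\nu^K$, uniformly in $K$. The expansion is thus accurate to $O(e^{-cN})$ (theorem \ref{thmain}).
\item $F_1$ has a closed form, with no undetermined constant, involving a finite determinant of periods (theorem \ref{thF1}).
\item The factor $K!$ is optimal (theorem \ref{thdiv}). The natural next statement would be that the integral is the Borel sum of its expansion. This is false in general (theorem \ref{thnosum}).
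\end{itemize}
We treat integration over the real line. For the other contours allowed in \cite{CEM1}, the solution remains formal.

\subsubsection*{Methods}

The estimates use the classical representation of a log-gas by a Gaussian field, together with Nelson's cutoff argument \cite{Nelson}. Ideas of this kind gave uniform bounds on mean-field partition functions in \cite{GR,DeG}. The formula for $F_1$ is a quantum counterpart of the determinant of periods found at $\hbar=0$ in \cite{Chekhov}. The obstruction to resummation is that the number of eigenvalues in a well is an integer. At fixed $\beta$ the same fact causes the oscillations found in \cite{BDE}.

\section{The $\beta$-ensemble and its quantum curve}

\subsection{Notation}

We call $V$ {\bf confining} if it is a real polynomial with $V'(x)=\tau x^d+\dots$, where $d$ is odd and $\tau>0$. The model of \cite{CEM1} has the weight $|\Delta(\la)|^{2\beta}\prod_i e^{-\sqrt{\beta/\nu}\,V(\la_i)}$, and $\hbar=\sqrt\nu\,(\sqrt\beta-1/\sqrt\beta)$. The parameter $\nu$ is written $(t_0/N)^2$ there. The resolvent behaves as $t/x$ at infinity, with $t=N\sqrt{\beta\nu}$.

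We fix $t>0$ and $\hbar\neq0$. Since $N\hbar=t(1-1/\beta)$, the limit $N\to\infty$ requires $\hbar<0$. Dividing $V,t,\hbar,\sqrt\nu$ by $|\hbar|$, we may take $\hbar=-1$. Then
\begin{equation}
\beta=\frac{t}{N+t},\qquad \nu=\frac{\beta}{(1-\beta)^2},\qquad
Z_N=\int_{\R^N}\prod_{i<j}|\la_i-\la_j|^{2\beta}\prod_ie^{-(1-\beta)V(\la_i)}d\la_i .
\end{equation}

\begin{definition}
Let $\mathcal W(x)=\frac tN\sum_i\frac1{x-\la_i}$. For $x_j\notin\R$ we set
$$W_0=\nu\log Z_N,\qquad W_n(x_1,\dots,x_n)=\nu^{1-n}\langle\mathcal W(x_1)\cdots\mathcal W(x_n)\rangle_c .$$
\end{definition}
Equivalently,
\begin{equation}\label{insertion}
W_n=\partial_{s_1}\cdots\partial_{s_n}W_0\Big[V(\la)-\sum_j\frac{s_j}{x_j-\la}\Big]_{s=0}.
\end{equation}
Divided differences are written $u[x,z]=\frac{u(x)-u(z)}{x-z}$. The positive constants $C,c$ may change from line to line.

\subsection{Equilibrium measure}

It is convenient to map the line to a circle by $\la=\tan(\theta/2)$. Integrals over the circle and the norms $\|\cdot\|_p$ refer to $d\theta/2\pi$, and $(m,m')=\int mm'$ is bilinear. Let
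$$G(\theta)=-\log|1-e^{i\theta}|=\sum_{k\ge1}\frac{\cos k\theta}{k}\ \ge-\log2 ,$$
and write $Gm$ for the convolution. This operator is nonnegative, and it is compact from $L^2$ to continuous functions. For complex $m\in L^2$, put
$$\cZ_N(m)=\int e^{-\beta\sum_{i\ne j}G(\theta_i-\theta_j)}\prod_im(\theta_i).$$
The change of variables gives $Z_N=\cZ_N(m_\beta[V])$, where
\begin{equation}
m_\beta[V]=\pi(1+\la^2)\Big(\frac{1+\la^2}2\Big)^{t-(t+1)\beta}e^{-(1-\beta)V(\la)} .
\end{equation}

\begin{lemma}\label{lemeq}
Let $m_*\ge0$ be bounded and nonzero. For $m=m_*$, the equation
\begin{equation}\label{meanfield}
\mu=z^{-1}m\,e^{-2tG\mu},\qquad z=\int m\,e^{-2tG\mu}
\end{equation}
has a unique solution $\mu_*$ among probability densities. This solution extends holomorphically to $(m,t)$ in a complex neighbourhood in $L^2\times\mathbb C$.
\end{lemma}

\begin{proof}
For a probability density $\mu$ we have $G\mu\ge-\log2$. Jensen's inequality gives $z\ge\|m_*\|_1\exp(-2t\|Gm_*\|_\infty/\|m_*\|_1)$. The right side of (\ref{meanfield}) is therefore uniformly bounded, and Schauder's theorem gives a solution. Two solutions coincide, because
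$$0\le\int(\mu-\mu')\log(\mu/\mu')=-2t\,(\mu-\mu',G(\mu-\mu'))\le0 .$$
Now regard (\ref{meanfield}) as an equation for the continuous function $2tG\mu$. Its linearization is $v\mapsto v+2tGw$, with $w=\mu_*(v-\int v\mu_*)$. This is a compact perturbation of the identity. If $v$ is in its kernel, pairing with $\bar w$ gives $w=0$, hence $v=0$. The implicit function theorem applies.
\end{proof}

We set
\begin{equation}\label{deff}
f(m)=\log z+t\,(\mu,G\mu).
\end{equation}
By (\ref{meanfield}), the right side is stationary with respect to $\mu$.

\subsection{Resolvent and cycles}

Take $m=m_0[V]$, and let $\sigma(\la)d\la=t\mu\,d\theta/2\pi$. This is a positive measure of mass $t$.

\begin{definition}
In each of the two half-planes, with the principal logarithm, we set
$$\Omega(x)=\int\log(x-\la)\sigma(\la)d\la,\qquad\om=\Omega',\qquad\psi=e^{V/2-\Omega},$$
and $\cD=\partial_x+V'-2\om=\psi^{-2}\partial_x\psi^2$.
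\end{definition}
On the real line, (\ref{meanfield}) becomes
\begin{equation}\label{density}
\sigma=\frac{t}{\zeta\,|\psi|^2},\qquad\zeta=\int_\R\frac{dx}{|\psi(x)|^2}.
\end{equation}
For Gaussian $V$ this is the density of \cite{ABG}. We shall use the elementary bounds
\begin{equation}\label{elem}
|\Omega(x)-t\log x|\le\frac{\int|\la|\sigma\,d\la}{|\im x|},\qquad|\om[x,z]|\le\frac t{|\im x|\,|\im z|}.
\end{equation}

The Stokes sectors are $S_k=\{|\arg x-\frac{k\pi}{d+1}|<\frac{\pi}{2d+2}\}$. By (\ref{elem}), $\psi^2$ decreases exponentially along rays of the odd sectors. It grows exponentially along non-real rays of the even sectors.

\begin{definition}
For $a=1,\dots,\frac{d-1}2$, choose a simple path in the upper half-plane which comes from infinity along a ray of $S_{2a-1}$ and leaves along a ray of $S_{2a+1}$. Take these paths disjoint. Together with their mirror images, they are the cycles $\cA_1,\dots,\cA_{d-1}$. The {\bf periods} of a function $u$, and the matrix of periods, are
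$$I_\alpha(u)=\int_{\cA_\alpha}\psi^2u\,dx,\qquad I=\big(I_\alpha(x^k)\big)_{0\le k\le d-2,\ 1\le\alpha\le d-1}.$$
\end{definition}
For $d=1$ there are no cycles and $\det I=1$. Note that $\cD u$ has zero periods whenever $\psi^2u$ tends to $0$ at the ends of the cycles.

\section{Topological expansion}

\subsection{Existence and remainder}

Let $\mathcal H$ be the Banach space of bounded holomorphic maps $\beta\mapsto m_\beta\in L^2$ on the disc $|\beta|<1/2$. It contains $m[V]$. The basic estimate holds for complex weights, with no smoothness assumption.

\begin{theorem}\label{thgen}
Let $m_*\geq0$ be bounded and nonzero, and let $A>0$. There exist $\delta,C,N_0>0$ such that the following holds on
$$\mathcal O=\{m\in\mathcal H:\ \|m\|_{\mathcal H}<A,\ \|m_0-m_*\|_2<\delta\}.$$
For $N\ge N_0$, $\cZ_N(m_\beta)$ has a holomorphic logarithm on $\mathcal O$, real for nonnegative weights. There are holomorphic functions $F_g$ on $\mathcal O$, with $F_0=tf(m_0)$, such that for all $K\ge0$
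$$\Big|\nu\log\cZ_N(m_\beta)-\sum_{g<K}F_g\nu^g\Big|\le C^{K+1}K!\,\nu^K .$$
\end{theorem}
\begin{proof} in appendix \ref{appgen}. \end{proof}

\begin{remark}\rm
The same proof works with $\beta=t/N$. It then gives this estimate for the partition function of \cite{DG}, for every real measurable $V$ such that $(1+\la^2)^{t+2}e^{-V}$ is bounded.
\end{remark}

\begin{theorem}\label{thmain}
Let $V$ be confining and $t>0$. There exist $C,N_0$, and symmetric holomorphic functions $W_n^{(g)}$ on $(\mathbb C\setminus\R)^n$, such that for all $n,K\ge0$ and $N\ge N_0$
\begin{equation}\label{remainder}
\boxed{\ \Big|W_n-\sum_{g<K}\nu^gW_n^{(g)}\Big|\le\frac{C^{K+n+1}\,K!\,n!\;\nu^K}{\prod_j|\im x_j|}\ }
\end{equation}
Here $W_0^{(g)}=F_g$ and $W_1^{(0)}=\om$. For $K=\lfloor1/(eC\nu)\rfloor$, the error is $O(e^{-cN})$.
\end{theorem}

\begin{proof}
Apply theorem \ref{thgen} with $m_*=m_0[V]$. There is a $\delta'>0$ such that the weight of the potential in (\ref{insertion}) belongs to $\mathcal O$ whenever $|s_j|\le\delta'|\im x_j|/n$ for all $j$. Cauchy's estimate on this polydisc, with $n^n\le e^nn!$, gives (\ref{remainder}). The stationarity of (\ref{deff}) gives
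\begin{equation}\label{dF0}
\delta F_0=-\int\delta V\,\sigma\,d\la ,
\end{equation}
so $W_1^{(0)}=\om$. The last claim follows from $K!\le K^K$.
\end{proof}

In particular, each $W_n^{(g)}$ is bounded away from the real line. We write $B=W_2^{(0)}$. This is the Bergman kernel of \cite{CEM1} without its double pole.

\subsection{Loop equations}

Integration by parts gives
\begin{equation}\label{loop1}
W_1'+V'W_1-W_1^2-\nu W_2(x,x)=P_1(x),\qquad P_1(x)=\frac tN\Big\langle\sum_iV'[x,\la_i]\Big\rangle .
\end{equation}
The polynomial $P_1$ has leading term $t\tau x^{d-1}$. At order $\nu^0$, with $P=P_1^{(0)}$, we find
\begin{equation}\label{riccati}
\om'+V'\om-\om^2=P,\qquad\text{that is}\qquad\psi''=\Big(\frac{V'^2}4+\frac{V''}2-P\Big)\psi .
\end{equation}
This is the quantum curve of \cite{CEM1} at $\hbar=-1$.

Now write the same identity for the potential of (\ref{insertion}), differentiate in the $s_j$, and insert (\ref{remainder}). For $J=\{x_1,\dots,x_n\}$ and $(g,n)\ne(0,0)$ we get
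\begin{equation}\label{loop}
\cD W_{n+1}^{(g)}(x,J)=R_{n+1}^{(g)}(x,J)+P_{n+1}^{(g)}(x;J),
\end{equation}
where $P_{n+1}^{(g)}$ is a polynomial in $x$ of degree at most $d-2$, and
\begin{align*}
R_{n+1}^{(g)}(x,J)={}&W_{n+2}^{(g-1)}(x,x,J)+\sideset{}{'}\sum_{h,\ J'\subset J}W^{(h)}_{|J'|+1}(x,J')\,W^{(g-h)}_{n-|J'|+1}(x,J\setminus J')\\
&+\sum_j\partial_{x_j}\frac{W_n^{(g)}(x,J\setminus x_j)-W_n^{(g)}(J)}{x-x_j}.
\end{align*}
The prime excludes $(h,J')=(0,\emptyset)$ and $(g,J)$, and $W^{(-1)}=0$. In particular $R_2^{(0)}(x,z)=\partial_z\om[x,z]$ and $R_1^{(1)}(x)=B(x,x)$.

\subsection{The recursion}

\begin{lemma}\label{leminv}
The matrix $I$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $\Gamma=\sum n_\alpha\cA_\alpha$ satisfies $\int_\Gamma\psi^2x^kdx=0$ for $k\le d-2$. The loop equation for $B$ shows that $\int_\Gamma\psi^2(x)\,\om[x,z]\,dx$ is constant in $z$ on each half-plane. By (\ref{elem}) the constant is $0$. Thus $c_1=\om c_0$ off $\Gamma\cup\R$, where
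$$c_j(z)=\int_\Gamma\frac{\psi^2(x)\,\om(x)^j}{x-z}\,dx .$$
Both $c_0$ and $c_1$ are holomorphic across $\R$, whereas $\om$ jumps by $-2\pi i\sigma\ne0$. So $c_0$ vanishes on the component of the complement of the cycles that contains $\R$. On the other side of $\cA_\alpha$ we then have $c_0=\pm2\pi i\,n_\alpha\psi^2$. That side contains the end of the bisector of an even sector. Along it, $c_0$ tends to $0$ and $\psi^2$ tends to infinity. Hence $n_\alpha=0$.
\end{proof}

\begin{definition}
Let $h_\alpha$ be the polynomials of degree at most $d-2$ with $I_\alpha(h_{\alpha'})=\delta_{\alpha\alpha'}$. For $u$ holomorphic off $\R$, of polynomial growth away from $\R$, we set
$$\Pi u=\sum_\alpha I_\alpha(u)\,h_\alpha,\qquad\cK u(x)=\frac1{\psi^2(x)}\int_\infty^x\psi^2\,(u-\Pi u)\,dx' .$$
The path stays in the half-plane of $x$ and starts in any odd sector. The choice of sector does not matter, since $u-\Pi u$ has zero periods.
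\end{definition}

\begin{theorem}\label{threc}
For $(g,n)\ne(0,0)$, the coefficients of theorem \ref{thmain} are given by the recursion
\begin{equation}\label{rec}
\boxed{\ W_{n+1}^{(g)}=\cK\,R_{n+1}^{(g)}\ }\qquad\text{and}\qquad P_{n+1}^{(g)}=-\Pi R_{n+1}^{(g)} .
\end{equation}
\end{theorem}

\begin{proof}
Since $W_{n+1}^{(g)}$ is bounded away from $\R$, the product $\psi^2W_{n+1}^{(g)}$ tends to $0$ in the odd sectors. Taking the periods of (\ref{loop}) gives the second formula. Integrating (\ref{loop}) gives the first.
\end{proof}

\begin{remark}\rm
Applied to $1/(x-z)$, the operator $\cK$ gives a kernel of the form $\hat K-\sum v_\alpha C_\alpha$ of \cite{CEM1}. Formula (\ref{rec}) is the form to which the contour integral of \cite{CEM1} reduces by Cauchy's formula. There is one difference. Real eigenvalues require two solutions of (\ref{riccati}), one for each half-plane, as in the sectorwise approach \cite{CEM2} with two sheets. All cycles are then of the degenerate type. This normalization is imposed by the integral.
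\end{remark}

\section{Free energies}

\subsection{Deformations and $F_0$}

We define the entropy $\cS=-\int_\R\sigma\log(\sigma/t)\,d\la$. Derivatives in $\hbar$ are taken at $\hbar=-1$, using the homogeneity relations
$$F_0(\hbar)=\hbar^2F_0\big[V/|\hbar|,\,t/|\hbar|\big],\qquad\om(\hbar)=|\hbar|\,\om\big[V/|\hbar|,\,t/|\hbar|\big].$$

\begin{theorem}\label{thF0}
We have
$$F_0=\tfrac12\Big(\cS+t\log\zeta-\int V\sigma\,d\la\Big),\qquad\partial_tF_0=\log\zeta,\qquad\partial_\hbar F_0=-\cS .$$
\end{theorem}

\begin{proof}
Let $\mathcal E=\iint\log|\la-\la'|\,\sigma\sigma$ and $\ell=\int\mu\log\frac{1+\la^2}2$. Changing variables gives $\log\zeta=\log z+t\ell$ and $\mathcal E=t^2(\ell-(\mu,G\mu))$. Hence $F_0=t\log\zeta-\mathcal E$. By (\ref{density}), $\cS=t\log\zeta+\int V\sigma-2\mathcal E$, and the first formula follows. By stationarity we may differentiate $tf(m_0[V])$ in $t$ at fixed $\mu$, which gives $\log z+t\ell=\log\zeta$. Finally, homogeneity and (\ref{dF0}) give $-\partial_\hbar F_0=2F_0+\int V\sigma-t\log\zeta=\cS$.
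\end{proof}

For real $y$, let $\delta_y$ be the derivative in the direction $\delta V=V'[y,\cdot]$. These directions span the polynomials of degree at most $d-1$. By (\ref{loop1}) we have $P_1(y)=-\delta_yW_0$. Theorem \ref{thgen} lets us differentiate the expansion, so
\begin{equation}\label{Pdelta}
P_1^{(g)}(y)=-\delta_yF_g,\qquad P_2^{(0)}(y;z)=-\delta_y\om(z).
\end{equation}
A change of variables also gives, for real $a$ and $s>0$,
\begin{equation}\label{affine}
W_0\big[V\big((\cdot-a)/s\big)\big]=W_0[V]+(t+t^2)\log s .
\end{equation}
So $F_g$ is invariant under affine maps for $g\ge1$.

\begin{lemma}\label{lemdef}
Let $\Phi(y;z)=\Pi(\om[\cdot,z])(y)$. Then
$$\delta_y\Omega(z)=\Phi(y;z),\qquad\delta_y\log\zeta=\tau\big(\Pi(x^{d-1})(y)-y^{d-1}\big),\qquad\delta_y\cS=-\Pi(\om')(y).$$
\end{lemma}

\begin{proof}
The two sides of the first identity have the same $z$-derivative, by (\ref{rec}) and (\ref{Pdelta}). Both vanish as $z\to\pm i\infty$, so they are equal.

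For general $\hbar$, equation (\ref{riccati}) reads $-\hbar\om'+V'\om-\om^2=P$. Differentiating it gives
$$\cD\,\partial_t\om=\partial_tP,\qquad\cD\,\partial_\hbar\om=\om'+\partial_\hbar P .$$
The left sides have zero periods, and $P$ has leading term $t\tau x^{d-1}$. Hence $\partial_tP=\tau(x^{d-1}-\Pi(x^{d-1}))$ and $\partial_\hbar P=-\Pi(\om')$. We conclude with $P(y)=-\delta_yF_0$ and theorem \ref{thF0}.
\end{proof}

\subsection{The Gaussian case}

For $V=x^2/2$, Mehta's integral \cite{Mehta} gives
\begin{equation}\label{mehta}
Z_N=(2\pi)^{N/2}(1-\beta)^{-(t+t^2)/2\nu}\prod_{j=1}^N\frac{\Gamma(1+j\beta)}{\Gamma(1+\beta)} .
\end{equation}
Let $\phi(s)=\log\Gamma(1+s)$ and $\phi^{(-1)}(s)=\int_0^s\phi$. Let $B_k$ be the Bernoulli polynomials. Since $(N+1)\beta=t+(1-t)\beta$, the Euler--Maclaurin formula reads
\begin{equation}\label{EM}
\sum_{j=1}^N\phi(j\beta)\sim\sum_{k\ge0}\frac{\beta^{k-1}}{k!}\Big(B_k(1-t)\,\phi^{(k-1)}(t)-B_k(1)\,\phi^{(k-1)}(0)\Big).
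\end{equation}
With $1/\beta=1/\nu+2+O(\nu)$ and Euler's constant $\gamma_E$, we get
$$F_0=\tfrac t2\log2\pi+\phi^{(-1)}(t),\qquad F_1=F_0+\phi^{(-1)}(t)+(\tfrac12-t)\phi(t)+\gamma_Et+\tfrac{t+t^2}2 .$$
By (\ref{dF0}) and (\ref{affine}), $\int V\sigma=(t+t^2)/2$. Theorem \ref{thF0} then gives $\zeta$ and $\cS$, and we find
\begin{equation}\label{F1gauss}
F_1=\cS+\tfrac12\log\zeta+\gamma_Et-\tfrac14\log2\pi .
\end{equation}

\subsection{The free energy $F_1$}

\begin{theorem}\label{thF1}
For every confining $V$ and every $t>0$,
\begin{equation}\label{F1}
\boxed{\ F_1=\cS+t(\gamma_E+\log\tau)+\frac12\sum_{V'(c)=0}V(c)-\frac12\log\frac{|\det I|}{\zeta}-\frac{d-2}4\log\frac\tau{2\pi}\ }
\end{equation}
The sum runs over the complex critical points, with multiplicity.
\end{theorem}

\begin{proof}
By (\ref{rec}) and (\ref{Pdelta}), $\delta_yF_1=\Pi(B(x,x))(y)$. We compute this polynomial in three steps.

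{\it Step 1.} Let $b(\cdot,z)=\cK(\om[\cdot,z])$. Then $\partial_zb=B$ and $\cD_xb(x,z)=\om[x,z]-\Phi(x;z)$. On the diagonal this gives
$$\cD\big(b(x,x)\big)=\om'(x)-\Phi(x;x)+B(x,x).$$
By (\ref{elem}), $\psi^2(x)b(x,x)$ tends to $0$ at the ends of the cycles, so the left side has zero periods. With lemma \ref{lemdef},
\begin{equation}\label{step1}
\delta_yF_1=\Pi(\Phi(x;x))(y)+\delta_y\cS .
\end{equation}

{\it Step 2.} For a linear map $h\mapsto Th$ defined on polynomials of degree at most $d-2$, write $\tr\{Th\}=\sum_\alpha I_\alpha(Th_\alpha)$. This is the trace of $\Pi T$, so it vanishes if $T$ lowers the degree. By definition, $\Phi(x;x)=\tr\{h(x)\,\om[x,\cdot]\}$. We use the identity
$$h(x)\,\om[x,z]=h(z)\,\om[x,z]+h[x,z]\,\big(\om(x)-\om(z)\big).$$
The map $h\mapsto h[x,\cdot]$ lowers the degree. Also, for a polynomial $q$, the function $2\om q=V'q+q'-\cD q$ has the same periods as $V'q+q'$. Therefore
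$$\Phi(x;x)=\tr\{h\,\om[x,\cdot]\}-\tfrac12\tr\{V'\,h[x,\cdot]\}.$$
Apply $\Pi$ in the variable $x$. The last term is a polynomial of degree at most $d-3$, so it is unchanged. In the first term we exchange the two integrations, which (\ref{elem}) allows. We obtain
\begin{equation}\label{step2}
\Pi(\Phi(x;x))(y)=\tr\{h\,\Phi(y;\cdot)\}-\tfrac12\tr\{V'\,h[y,\cdot]\}.
\end{equation}

{\it Step 3.} By lemma \ref{lemdef},
$$\delta_y\log\det I=\tr\{h\,\delta_y\log\psi^2\}=\tr\{h\,V'[y,\cdot]\}-2\tr\{h\,\Phi(y;\cdot)\}.$$
Add twice (\ref{step2}), and use $h\,V'[y,\cdot]-V'h[y,\cdot]=h(y)V'[y,\cdot]-V'(y)h[y,\cdot]$. This gives
$$2\,\Pi(\Phi(x;x))(y)+\delta_y\log\det I=\Pi(V'[y,\cdot])(y)=V''(y)+\delta_y\log\zeta .$$
The last equality follows from lemma \ref{lemdef}, since $V'[y,x]-\tau x^{d-1}$ has degree at most $d-2$ in $x$. Finally,
$$\delta_y\sum_cV(c)=\sum_c\frac{V'(y)}{y-c}=V''(y).$$
With (\ref{step1}), this shows that the two sides of (\ref{F1}) have the same derivative $\delta_y$.

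Their difference therefore depends on $V$ only through its two leading coefficients. Both sides are invariant under translations. Under $V\to V(\cdot/s)$ we have
$$\cS\to\cS+t\log s,\quad\zeta\to s^{1+2t}\zeta,\quad\tau\to s^{-d-1}\tau,\quad\det I\to s^{(d-1)(d/2-2t)}\det I ,$$
so both sides are also invariant under dilations. The difference thus depends only on $d$ and $t$. For $d=1$ it vanishes by (\ref{F1gauss}). For $d\ge3$ we show that it vanishes in appendix \ref{appconst}.
\end{proof}

\begin{remark}\rm
For $g\ge2$ we have in the same way $\delta_yF_g=\Pi(R_1^{(g)})(y)$. With affine invariance, this determines $F_g$ up to a function of $d$ and $t$. That function is fixed by theorem \ref{thgen}: as $\tau\to0$, $F_g[\frac{x^2}2+\frac{\tau x^{d+1}}{d+1}]$ tends to the Gaussian value given by (\ref{mehta}) and (\ref{EM}).
\end{remark}

\section{Optimality and resummation}

\begin{theorem}\label{thdiv}
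For $V=x^2/2$ and every $t>0$, we have $\limsup_g(|F_g|/g!)^{1/g}>0$. Hence $K!$ cannot be replaced by $(o(K))^K$ in (\ref{remainder}).
\end{theorem}

\begin{proof}
For $k\ge3$ we have $|\phi^{(k-1)}(s)|=(k-2)!\sum_{j\ge1}(j+s)^{1-k}$. Moreover $|B_k(1-t)|\le Ck!(2\pi)^{-k}$, and $|B_k(1)|\sim2\,k!(2\pi)^{-k}$ for even $k$. So for even $k$, the coefficient of $\beta^{k-1}$ in (\ref{EM}) has modulus asymptotic to $2(k-2)!(2\pi)^{-k}$. The other factors of (\ref{mehta}) contribute convergent series. The coefficient of $\beta^k$ in $\nu^g$ is at most $4^k$, so a bound $|F_g|\le(o(g))^g$ would contradict this growth.
\end{proof}

By theorem \ref{thmain}, the Borel transform $\sum_{g\ge1}F_g\xi^{g-1}/(g-1)!$ converges near $0$. Suppose that it continues along $\R_+$, or along a nearby ray, with at most exponential growth. Let $\Psi(N)$ be the resulting Borel sum of $\sum F_g\nu^{g-1}$ at $\nu=t(N+t)/N^2$. It is holomorphic for large $N$ in the sector $|\arg N|<\pi/4$, and $\Psi(N)/N\to F_0/t$ there. The next theorem excludes all resummations with these two properties.

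\begin{theorem}\label{thnosum}
For every $t>0$ and $c>0$, there is a confining polynomial $V$ with the following property. Let $\Psi$ be holomorphic in some sector $\{|\arg N|<\pi/4,\ |N|>R\}$, and suppose that $\Psi(N)/N$ has a finite limit at infinity there. Then $\log Z_N-\Psi(N)$ is not $O(e^{-cN})$.

In particular, for this $V$ the Borel sum of the topological expansion either does not exist, or differs from $\log Z_N$ for infinitely many $N$.
\end{theorem}
\begin{proof} in appendix \ref{appnosum}. \end{proof}

So even after resummation, the error is in general no better than exponentially small, and no exponential rate works for all potentials.

\section{Conclusion}

For real eigenvalues, the recursion of Chekhov, Eynard and Marchal now holds without assumptions on the polynomial potential. It determines the integral up to an exponentially small error, and in general no analytic resummation removes that error.

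Three questions remain. We have not treated complex contours with prescribed filling fractions. Our constants are not uniform as $\hbar\to0$. Finally, the proof of theorem \ref{thnosum} gives no bound on the degree of $V$, so it does not decide Borel summability for quartic potentials.

\appendix

\section{Appendix: Proof of theorem \ref{thgen}}\label{appgen}

\subsection{Gaussian field}

Let $G_L=\sum_{k\le L}\cos(k\theta)/k$. We use the classical bounds, valid for $|\theta|\le\pi$,
$$-C\le G_L(\theta)\le C+\big|\log|\theta|\big|,\qquad G_L(0)\le\log(eL),\qquad\|G-G_L\|_2\le L^{-1/2}.$$
They imply $\|G_L^k\|_1\le C^kk!$. By Cauchy--Schwarz, they also imply $\|G^k-G_L^k\|_1\le C^kk!\,L^{-1/2}$.

Let $X_L=\sum_{k\le L}k^{-1/2}(a_k\cos k\theta+b_k\sin k\theta)$, with independent standard Gaussians $a_k,b_k$. Its covariance is $G_L$. Write $[Y]_p=(\E|Y|^p)^{1/p}$. We recall hypercontractivity \cite[chapter 5]{Janson}: if $Y$ is an $L^2$ limit of polynomials of degree at most $k$ in Gaussian variables, then $[Y]_p\le(p-1)^{k/2}[Y]_2$ for $p\ge2$.

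For $\rho\in L^2$, the Wick integrals $Y_k^L(\rho)=\frac1{k!}\int{:}X_L^k{:}\,\rho$ form a martingale in $L$. Their second moment is $(\bar\rho,G_L^k*\rho)/k!$. So they have a limit $Y_k(\rho)$, and for $p\ge2$
\begin{equation}\label{chaos}
[Y_k]_p\le(C\sqrt p)^k\|\rho\|_2,\qquad[Y_k-Y_k^L]_p\le(C\sqrt p)^kL^{-1/4}\|\rho\|_2 .
\end{equation}
Put $\gamma=\sqrt{2\beta}$. For large $N$ we define
$$\cM(\rho)=\sum_k(i\gamma)^kY_k(\rho),\qquad\cM_L(\rho)=\sum_k(i\gamma)^kY_k^L(\rho)=\int e^{i\gamma X_L+\beta G_L(0)}\rho .$$

\begin{lemma}\label{lemnelson}
Fix $p>\max(2,16t)$. For $N$ large enough, depending only on $t$ and $p$,
\begin{equation}\label{nelson}
\E|\cM(\rho)|^{4N}\le CN^p\,\|\rho\|_1^{4N},
\end{equation}
where $C$ depends on $\rho$ only through a bound on $\|\rho\|_2/\|\rho\|_1$. Moreover, for all complex $m,\mu\in L^2$,
\begin{equation}\label{HS}
\cZ_N(m)=e^{\beta N^2(\mu,G\mu)}\ \E\Big[\Big(e^{-i\gamma Y_1(\mu)}\,\cM\big(me^{-2N\beta G\mu}\big)\Big)^N\Big].
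\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|\rho\|_1=1$. Then $|\cM_L|\le(eL)^\beta$. Since $N\beta\le t$, the inequality $|\cM-\cM_L|\le1/N$ implies $|\cM|^N\le e(eL)^t$. By (\ref{chaos}), $[\cM-\cM_L]_p\le CL^{-1/4}$ once $\gamma$ is small. Markov's inequality gives
$$\Prob\big(|\cM|^N>e(eL)^t\big)\le CN^pL^{-p/4}\qquad\text{for all }L\ge1 .$$
As $p/4t>4$, this proves (\ref{nelson}).

For (\ref{HS}), Gaussian integration gives
\begin{multline*}
\E\Big[e^{-i\gamma NY_1^L(\mu)}\prod_je^{i\gamma X_L(\theta_j)+\beta G_L(0)}\Big]\\
=\exp\Big(-\beta\sum_{i\ne j}G_L(\theta_i-\theta_j)+2N\beta\sum_jG_L\mu(\theta_j)-\beta N^2(\mu,G_L\mu)\Big).
\end{multline*}
Integrate against $\prod_j\rho(\theta_j)$, with $\rho=me^{-2N\beta G\mu}$, and let $L\to\infty$. On the left, the martingale $\cM_L$ converges in $L^{4N}$ by (\ref{nelson}). On the right, dominated convergence applies because $G_L\ge-C$.
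\end{proof}

\subsection{Expansion around the equilibrium}

Let $m\in\mathcal O$, and let $\mu$ be the solution of (\ref{meanfield}) for $m_0$. Thus $\|\mu-\mu_*\|_2=O(\delta)$. Until further notice, constants are uniform on $\mathcal O$ and independent of small $\delta$. Put
$$z_\beta=\int m_\beta e^{-2t(1-\beta)G\mu},\qquad\mu_\beta=z_\beta^{-1}m_\beta e^{-2t(1-\beta)G\mu}.$$
On a fixed disc around $\beta=0$, both $\log z_\beta$ and $\mu_\beta$ are holomorphic and bounded. We have $\int\mu_\beta=1$ and $\mu_0=\mu$. Let $\xi=Y_1(\mu)$ and $M=e^{-i\gamma\xi}\cM(\mu_\beta)$. Since $N\beta=t(1-\beta)$, formula (\ref{HS}) gives
\begin{equation}\label{split}
\nu\log\cZ_N(m_\beta)=\frac t{1-\beta}\log z_\beta+t^2(\mu,G\mu)+\nu\log\E M^N ,
\end{equation}
once we know that $\E M^N\neq0$. The first two terms form a convergent series in $\nu$, with constant term $tf(m_0)$. It remains to expand $\E M^N$.

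Expanding in $\gamma$, with $\beta=\gamma^2/2$, we find
$$M=M(\gamma)=1+\sum_{k\ge2}M_k\gamma^k,\qquad M_2=-\tfrac12Q,\qquad Q=2Y_2(\mu)-\xi^2 .$$
The linear term cancels. By (\ref{chaos}) and H\"older's inequality, $[M_k]_p\le(C\sqrt p)^k$ for all $p\ge2$. Define
$$\Xi=\max\Big(1,\ \sup_{k\ge2}|M_k|^{1/k}\Big).$$
Markov's inequality with $p=(r/eC)^2$ gives $\Prob(|M_k|>r^k)\le e^{-ckr^2}$ for large $r$. Summing over $k$,
\begin{equation}\label{tail}
\Prob(\Xi>r)\le Ce^{-cr^2}.
\end{equation}

Let $Q_*$ be the value of $Q$ at $\mu=\mu_*$. It is the limit of $\operatorname{Var}_{\mu_*}(X_L)-G_L(0)$. So it has the form $\text{const}+\sum_jl_j(\chi_j^2-1)$, with independent standard Gaussians $\chi_j$, $l_j\ge0$ and $\sum l_j^2<\infty$. Hence $\E e^{-sQ_*}<\infty$ for every $s>0$. The difference $Q-Q_*$ has degree $2$ and $L^2$ norm $O(\delta)$. By hypercontractivity, $\E e^{s|Q-Q_*|}\to1$ as $\delta\to0$, for each fixed $s$. For small $\delta$ we therefore have
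\begin{equation}\label{quad}
\E|e^{-4tQ}|\le C,\qquad|\E e^{-tQ}-e_*|\le e_*/4,\qquad\text{where }e_*=\E e^{-tQ_*}>0 .
\end{equation}

\subsection{Small and large fields}

Let $0<\kappa\le1/8$. On the random disc $|u|\le2\kappa/\Xi$ we have $|M(u)-1|\le1/12$ and $|\log M(u)-M_2u^2|\le C|u|^3\Xi^3$. So the function
$$T(u)=\exp\Big(\Big(\frac{2t}{u^2}-t\Big)\log M(u)\Big)=\sum_kT_ku^k$$
is holomorphic there, with $T_0=e^{-tQ}$ and
$$|T(u)|\le H:=C\,|e^{-tQ}|\,e^{C\kappa\Xi^2}.$$
By (\ref{tail}) and (\ref{quad}), we can fix $\kappa$, independently of $\delta$, so that $[H]_2\le C$. Cauchy's estimate gives $|T_k|\le H(\Xi/2\kappa)^k$. The symmetry $X\to-X$ gives $\E T_k=0$ for odd $k$.

Since $N=2t/\gamma^2-t$, we have $M^N=T(\gamma)$ on the event $\gamma\Xi\le\kappa$. On that event we bound the tail of the Taylor series. On its complement we bound $M^N$ and the partial sum separately. This gives
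$$\Big|\E M^N-\sum_{k<2K}\gamma^k\,\E T_k\Big|\le(2K+2)\,\E\Big[H\Big(\frac{\gamma\Xi}\kappa\Big)^{2K}\Big]+\E\big[|M|^N;\ \gamma\Xi>\kappa\big].$$
By Cauchy--Schwarz and (\ref{tail}), the first term is at most $C^{K+1}K!\,\beta^K$.

For the second term, note that $\im\xi=Y_1(\im\mu)$ is Gaussian with variance $O(\delta^2)$, and that $\|\mu_\beta\|_1\le1+C(\delta+\beta)$. H\"older's inequality, (\ref{nelson}) and (\ref{tail}) bound this term by
$$\big[e^{\gamma N\im\xi}\big]_4\ \big[\cM(\mu_\beta)^N\big]_4\ \Prob(\gamma\Xi>\kappa)^{1/2}\le CN^pe^{C\delta N}e^{-c\kappa^2/\beta}.$$
We now fix $\delta$ small enough that this is at most $Ce^{-c'/\beta}$. That is at most $C^{K+1}K!\,\beta^K$ for every $K$. With $e_k=2^k\,\E T_{2k}$, we have shown
$$\Big|\E M^N-\sum_{k<K}e_k\beta^k\Big|\le C^{K+1}K!\,\beta^K,\qquad|e_k|\le C^{k+1}k! .$$
In particular $|\E M^N-e_*|\le e_*/2$ for $N\ge N_0$, so the logarithm in (\ref{split}) is well defined and holomorphic on $\mathcal O$.

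It remains to take the logarithm and pass from $\beta$ to $\nu$. For $|\nu|\le c/K$, the function $\sum_{k<K}e_k\beta(\nu)^k$ stays within $e_*/2$ of $e_*$. Its logarithm is bounded on that disc, and its Taylor coefficients of order less than $K$ do not depend on $K$. Cauchy's estimate bounds the coefficient of order $k$ by $C(K/c)^k$. For $\nu\le c/2K$ this gives a remainder at most $C^{K+1}K!\,\nu^K$. For $\nu>c/2K$ the same bound holds, since it then exceeds the sum of the moduli of all the terms. Finally, the $F_g$ are holomorphic on $\mathcal O$, as uniform limits of holomorphic functions. $\square$

\section{Appendix: The constant in theorem \ref{thF1}}\label{appconst}

Let $d\ge3$ and $V=\frac{x^2}2+\frac{\tau x^{d+1}}{d+1}$, and let $\tau\to0$. By dominated convergence, $m[V]\to m[x^2/2]$ in $\mathcal H$. By theorem \ref{thgen}, lemma \ref{lemeq} and dominated convergence, $F_1$, $\zeta$ and $\cS$ tend to their Gaussian values, and $\int|\la|\sigma$ stays bounded.

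The nonzero critical points satisfy $c^{d-1}=-1/\tau$, so none is real. Hence $V(c)=(\frac12-\frac1{d+1})c^2\notin[0,\infty)$, whereas $V(\R)=[0,\infty)$. For a small generic angle $\varphi$, the Lefschetz thimbles over the half-lines $V(c)-e^{i\varphi}\R_+$ therefore avoid $\R$.

The thimbles of all $d$ critical points form a $\mathbb Z$-basis of the group of paths joining odd sectors \cite{Pham}. The $d-1$ thimbles with $c\ne0$ lie in the subgroup generated by the $\cA_\alpha$, which has rank $d-1$. So they form a $\mathbb Z$-basis of it, and we may use them to compute $|\det I|$.

In the variable $\tau^{1/(d-1)}x$ these thimbles are fixed curves. So $|\im x|\to\infty$ uniformly on them, and (\ref{elem}) gives $\psi^2=e^Vx^{-2t}(1+o(1))$. Write the determinant as the integral of $\Delta(x)\prod\psi^2(x_c)$ over the product of the thimbles. Laplace's method gives
$$|\det I|\sim|\Delta(c)|\prod_{c\ne0}\Big(\frac{2\pi}{|V''(c)|}\Big)^{1/2}|c|^{-2t}\,|e^{V(c)}| .$$
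Here $\Delta(c)$ is the Vandermonde determinant of the nonzero critical points. We have $\prod|c|=1/\tau$ and $\prod|V''(c)|=\tau^{d-2}|\Delta(c)|^2$. Thus
$$|\det I|\sim(2\pi)^{(d-1)/2}\,\tau^{2t-(d-2)/2}\,e^{\sum_cV(c)} .$$
The right side of (\ref{F1}) therefore tends to the right side of (\ref{F1gauss}), as does $F_1$. $\square$

\section{Appendix: Proof of theorem \ref{thnosum}}\label{appnosum}

We may assume $c\le1/2$. Let $0<\eta\le c/4$. It will be chosen at the end, in terms of $c$ only.

\subsection{A family of double wells}

Let $\rho_\pm$ be the uniform probability densities on the arcs of length $\ell$ centred at $\theta=\pm\pi/2$. Let $E$ be the union of these arcs, and let $s=\pm1$ on them. In the variable $\la$ we have $E=\{a\le|\la|\le b\}$. Put
$$\mu_*=\tfrac12(\rho_++\rho_-),\qquad m_*=\mu_*e^{2tG\mu_*},\qquad\chi=\frac{\rho_+-\rho_-}{\log(1/\ell)} .$$
Then $\mu_*$ solves (\ref{meanfield}) with $z=1$, so $f_*:=f(m_*)=t(\mu_*,G\mu_*)$.

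As $\ell\to0$, $G\chi-s$ tends to $0$ uniformly on $E$, and $(\chi,G\chi)\to0$. By parity, $(\mu_*,G\chi)=0$. We can therefore fix $\ell$ so that the real functions $\mu_h=\mu_*+\frac{\re h}{2t}\chi$ satisfy
\begin{equation}\label{trial}
t(\mu_h,G\mu_h)+\log\big\|m_*e^{hs}e^{-2tG\mu_h}\big\|_1\le f_*+\eta/2\qquad\text{for }|h|\le4 .
\end{equation}

Define a continuous function $V_*$ on $E$ by $m_0[V_*]=m_*$. By Weierstrass' theorem, choose real polynomials $q_0,q_1$ uniformly close to $V_*$ and $s$ on $E$. Put
$$V_h=q_0-hq_1+\Big(\frac{2\la^2-a^2-b^2}{b^2-a^2}\Big)^{2n}.$$
For large $n$ and real $h$, this polynomial is confining. As $n\to\infty$, the last term tends to $0$ inside $E$ and increases to infinity outside. By dominated convergence, $m[V_h]$ tends to $1_E\,m[q_0-hq_1]$ in $\mathcal H$, uniformly for $|h|\le4$. Choosing first $q_0,q_1$ and then $n$, we can thus make $m_0[V_h]$ arbitrarily close to $m_*e^{hs}$ in $L^2$, while $\|m[V_h]\|_{\mathcal H}$ stays below a fixed $A$.

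Put $z_N(h)=e^{-Nf_*}Z_N[V_h]$. For a close enough approximation, the following two facts hold.
\begin{enumerate}
\item[(a)] $|z_N(h)|\le Ce^{\eta N}$ for $|h|\le4$ and $N\ge N_0$. This follows from (\ref{HS}) with $\mu=\mu_h$, from (\ref{nelson}) and from (\ref{trial}).
\item[(b)] $z_N(i\pi)=(-1)^Ne^{\alpha N+\alpha'}(1+o(1))$ for some complex $\alpha,\alpha'$ with $|\alpha|\le\eta$. Indeed $e^{i\pi s}=-1$, so theorem \ref{thgen} applies to $-m[V_{i\pi}]$, and $f$ is continuous at $m_*$.
\end{enumerate}

\subsection{A generating function}

Let $\Theta_h(u)=\sum_{N\ge N_0}z_N(h)u^N$, and let $c_k(h)$ be its Taylor coefficients at $u=-1/2$. They are holomorphic in $h$. By (a),
\begin{equation}\label{ck}
|c_k(h)|\le C\,(e^{-2\eta}-\tfrac12)^{-k}\qquad\text{for }|h|\le4 .
\end{equation}

Assume that the conclusion of the theorem fails for $V_h$, for every $h\in[-1,1]$. Fix such an $h$, let $\Psi$ be the corresponding function, and put $w(N)=e^{\Psi(N)-Nf_*}$. The limit of $\Psi(N)/N$ is real, and by (a) it is at most $f_*+\eta$. Hence $|w(N)|\le Ce^{2\eta\re N}$ on a sector $|\arg(N-N_1)|\le\pi/4$, where $N_1$ is a large half-integer. At integers, $z_N(h)-w(N)=O(e^{-cN/2})$.

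We use Lindel\"of's representation. For small $u$ with $\arg u\in(\frac\pi2,\frac{3\pi}2)$, the residue theorem gives
$$\sum_{N>N_1}w(N)u^N=\int\frac{w(N)\,u^N}{e^{2\pi iN}-1}\,dN ,$$
where the integral runs along the boundary of the sector. At $N=N_1+r(1\pm i)$, the integrand is $O(e^{r(2\eta+\log|u|-\pi/2)})$. So the sum extends holomorphically to $\{\re u<0,\ |u|<e\}$.

It follows that $\Theta_h$ is holomorphic on the union of the disc $|u|<e^{-\eta}$ and the half-disc $\{\re u<0,\ |u|<e^{c/2}\}$. This union contains the disc $|u+\frac12|<\varrho$, where $\varrho=e^{c/2}-\frac12>\frac12$. Therefore
\begin{equation}\label{ck2}
\limsup_k\tfrac1k\log|c_k(h)|\le-\log\varrho\qquad\text{for every }h\in[-1,1].
\end{equation}

Let $\vartheta\in(0,1)$ be the harmonic measure of the slit in $\{|h|<4\}\setminus[-1,1]$, seen from $i\pi$. It is an absolute constant. The functions $\frac1k\log|c_k|$ are subharmonic, and they are uniformly bounded above by (\ref{ck}). Bound their values at $i\pi$ by their averages against harmonic measure, and apply Fatou's lemma with (\ref{ck}) and (\ref{ck2}). We find that the Taylor series of $\Theta_{i\pi}$ at $-1/2$ has radius of convergence at least
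$$\varrho^\vartheta\,(e^{-2\eta}-\tfrac12)^{1-\vartheta}.$$
As $\eta\to0$, this tends to $\frac12(2\varrho)^\vartheta>\frac12$. Choose $\eta$ so small that it exceeds $e^\eta-\frac12$. The disc of convergence then contains the point $u_0=-e^{-\alpha}$.

But (b) shows that $|\Theta_{i\pi}(ru_0)|\to\infty$ as $r\to1^-$. This is a contradiction. So the conclusion of the theorem holds for $V=V_h$ with some $h\in[-1,1]$. $\square$

\end{document}
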